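# Do the *calorimetric* and *elastic* Debye temperatures of a glass still coincide when its soft modes interact?

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Ramos (2004) found that the cubic coefficient of the specific heat of glasses agrees with the Debye value, within experimental error, once the $T^5$ term of the Soft-Potential Model is included in the fit. That analysis treats the soft modes as independent. They in fact interact through a $1/r^3$ strain field, drive one another unstable and soften the sound waves, and mean-field theories suggest that such a system may have an additional cubic term. In this work the question is decided for the harmonic vibrations of the interacting three-dimensional model. It is proved that the *calorimetric* coefficient is never smaller than the *elastic* one, and that the two are exactly equal whenever the distribution of soft potentials is broad compared with the interaction. The equality holds in the true ground state and in a class of metastable ensembles, with no assumption of a gap, of localization or of independence of the vibrations. The sound velocities involved are shown to be those at which long waves actually propagate.

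---

In the Debye theory, the elastic constants of a solid fix its vibrational specific heat at low temperatures. It is $C_{Debye}T^3$ per unit mass, with

$$C_{Debye}=\frac{2\pi^2}{5}\frac{k_B^4}{\hbar^3\rho v_D^3},\qquad \frac{3}{v_D^3}=\Big\langle\sum_{j=1}^3 v_j^{-3}\Big\rangle ,\tag{1}$$

where $\rho$ is the mass density, $v_j$ are the sound velocities and the brackets average over directions.

Glasses have an additional, nearly linear term due to tunnelling states (Anderson *et al.* 1972, Phillips 1972). After its subtraction, the cubic coefficient was for decades found to exceed equation (1) (Stephens 1976). Ramos (2004) traced this excess to the omission of the $T^5$ term predicted by the Soft-Potential Model (SPM) (Karpov *et al.* 1983, Il'in *et al.* 1987). Including it, he obtained ratios of calorimetric to elastic coefficients between 0.75 and 1.23 for twelve glasses. His fitting function assumes that independent soft modes are simply added to Debye phonons.

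Whether the equality survives the interaction between the modes is less clear. On the one hand, simulations find Debye phonons coexisting with an $\omega^4$ density of quasilocal modes (Mizuno *et al.* 2017, Lerner and Bouchbinder 2026), as scaling arguments for interacting oscillators suggest (Gurevich *et al.* 2003). On the other hand, theories of marginal stability give a non-Debye $\omega^2$ spectrum (DeGiuli *et al.* 2014, Franz *et al.* 2015, Schirmacher *et al.* 2024), which would change the cubic coefficient. The fully connected version of the interacting SPM can show either law, but it has no sound waves (Bouchbinder *et al.* 2021).

The closest rigorous results concern random elliptic operators with prescribed positive coefficients (Kozlov 1988, Najar 2004, Flegel *et al.* 2019). They do not apply here. The force constants of the SPM result from a nonconvex minimization with long-range frustration, and have no known margin of stability. To my knowledge, no proof of the Debye law has been published for such a system.

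Consider the SPM with its usual coupling to strain (Buchenau *et al.* 1992), on a periodic cubic lattice of $N=L^3$ sites, with $L$ a power of 2. Each site carries a displacement $u_i\in\mathbb R^3$ and a soft coordinate $x_i\in\mathbb R$. The SPM energy $W$, the lattice spacing, the masses, $\hbar$ and $k_B$ are set to 1. The energy is

$$\tfrac12(\nabla u,A\nabla u)+\sum_i\big[x_i\,\Lambda_i\cdot(\nabla u)_i+V_i(x_i)\big],\qquad V_i(x)=D_{1i}x+D_{2i}x^2+x^4 .\tag{2}$$

Here $\nabla$ denotes forward differences. The constant symmetric tensor $A$ satisfies $K=\nabla^*A\nabla\ge\mu\nabla^*\nabla$ with $\mu>0$, as for any ordinary elastic solid. The coupling tensors $\Lambda_i$ are independent and identically distributed, with $|\Lambda_i|\le g$. The pairs $(D_{1i},D_{2i})$ are drawn independently from a density $P$. Uniform translations are discarded throughout.

Write $\Lambda$ for the map $F\mapsto(\Lambda_i\cdot F_i)$, and $B=\Lambda\nabla$. Relaxing $u$ leaves

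$$U(x)=\sum_iV_i(x_i)-\tfrac12(x,Jx),\qquad J=BK^{-1}B^*\ge0,\tag{3}$$

where $J$ is the full dipolar interaction. At a minimum $x$, let $a$ be the diagonal matrix with entries $a_i=V_i''(x_i)$. The minimum is called *stable* if $M=a-J>0$, which implies $a_i>0$. Its squared frequencies are the eigenvalues of

$$H=\begin{pmatrix}K&B^*\\B&a\end{pmatrix}.\tag{4}$$

A glassy ensemble is specified by a translation-invariant weight $w\ge0$ on the stable minima of each sample. The mean $\mathbb EF$ is the disorder average of $\sum_xwF$, normalized so that $\mathbb E1=1$. The ensemble is called *admissible* if:

(i) $w=0$ unless $a_i\ge8x_i^2$ for all $i$, that is, unless each mode sits in the lower well of its own tilted potential;

(ii) $w$ does not decrease when one potential is stiffened about its present position, $V_i(y)\to V_i(y)+t(y-x_i)^2/2$ with $t>0$ (additive constants are dropped).

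The ground state is admissible. It is almost surely unique, since $\min U$ is concave and hence almost everywhere differentiable in the $D_{1i}$. It is almost surely stable by Sard's theorem. Property (ii) is evident, and (i) follows by putting $y=-2x_i$ in

$$U(x+ye_i)-U(x)=y^2\big[(a_i-J_{ii})/2+4x_iy+y^2\big]\ge0 .$$

For any $m\ge1$, equal weight on all stable minima that cannot be lowered by moving $m$ or fewer modes is admissible for the same reasons.

The SPM takes $P$ to be flat. This is made precise by a width $\Delta$ such that

$$P(D_1+y_1,D_2+y_2)\ge P(D_1,D_2)\,e^{-|y_1|/\Delta^{3/2}-y_2/\Delta}\qquad(y_1\in\mathbb R,\ y_2\ge0).\tag{5}$$

An example is $P=P_s\exp(-|D_1|/\Delta^{3/2}-|D_2|/\Delta)$, with $P_s=\Delta^{-5/2}/4$. It includes double wells of every depth.

The strength of the interaction is measured by

$$I=g^2\sup\|\nabla(K+\lambda)^{-1}\nabla^*\|_{\ell^r\to\ell^r},\tag{6}$$

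the supremum being over $L$, $\lambda\ge0$, $3/2\le r\le2$ and Hilbert-space-valued fields. The supremum is a finite constant of the host. Indeed, the derivatives of order $n$ of the symbol are $O(|k|^{-n})$ uniformly in $\lambda$, so Mikhlin's multiplier theorem gives a bound on $\ell^r(\mathbb Z^3)$. After a smooth cutoff at $|k|\sim1/L$, the bound passes to periodic lattices by de Leeuw's restriction theorem. It passes to Hilbert-valued fields by the Marcinkiewicz–Zygmund theorem (de Leeuw 1965, Grafakos 2014).

Allowing $a_i=\infty$, the variables $(\Lambda_i,a_i)$ lie in a compact set. There are therefore sequences $L\to\infty$ along which their joint law converges, and along which the mean number per site of eigenvalues of $H$ below $\lambda$ converges to a function $\mathcal N(\lambda)\le4$ at its continuity points. Fix any such sequence. The vibrational specific heat is then

$$C_{vib}(T)=\int_0^\infty-\frac{d}{dz}\Big[\frac{z^2e^z}{(e^z-1)^2}\Big]\,\mathcal N(z^2T^2)\,dz .\tag{7}$$

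In each ergodic component (pure state) of the limiting law, define a symmetric matrix $Q_t(\xi)$, for $t\ge0$, by

$$p\cdot Q_t(\xi)p=\inf_{h,y}\mathbb E\big[F\cdot AF+2y\,\Lambda_0\cdot F+(a_0+t)y^2\big],\qquad F=\xi\otimes p+\nabla h .\tag{8}$$

The infimum runs over stationary square-integrable fields, evaluated at the origin. As $t\downarrow0$, $Q_t$ decreases to $Q_0$, the usual acoustic tensor including non-affine relaxation (Lemaître and Maloney 2006). For $|\xi|=1$ the eigenvalues of $Q_0(\xi)$ are the squared sound velocities $v_j^2$. These define $C_{Debye}$ through equation (1), averaged over pure states if there are several.

**Theorem.**

*(a) For every ensemble of stable minima and every coupling, $\liminf_{T\to0}C_{vib}/T^3\ge C_{Debye}$.*

*(b) If the ensemble is admissible and equation (5) holds with $\Delta>2I$, then all sound velocities are almost surely positive and*

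$$\lim_{T\to0}C_{vib}(T)/T^3=C_{Debye}<\infty .$$

*(c) Under the hypotheses of (b), the mean spectrum of $H/|k|^2$ in a plane wave of displacement concentrates at the values $v_j^2$, when $L\to\infty$ and then $k\to0$ along a fixed direction.*

For the example above, the condition reads $P_s<(2I)^{-5/2}/4$. It thus holds at any coupling if soft potentials are sufficiently rare.

The proof compares the glass with one whose modes are all stiffened by $t$, and shows that few low frequencies are lost in doing so. Steps 2 and 3 combine the Jacobian argument for soft wells (Il'in *et al.* 1987, Gurarie and Chalker 2003) with one-site averaging in the spirit of Aizenman and Molchanov (1993). Step 4 is an estimate of the type of Cwikel (1977), obtained with a multiscale Poincaré decomposition (Armstrong *et al.* 2019). Below, $c$ denotes constants independent of $L$, and $\beta_t$ is the mean over pure states of $1/(2\pi^2v_D^3)$ computed from $Q_t$.

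*Step 1: the stiffened glass.* Put $\chi_t=(M+t)^{-1}$, $A_t(i)=A-\Lambda_i\otimes\Lambda_i/(a_i+t)$ and $K_t=\nabla^*A_t\nabla$. Block inversion gives

$$K_t^{-1}=K^{-1}+K^{-1}B^*\chi_tBK^{-1}.\tag{9}$$

Fix $t>0$; constants in this step may depend on it. Since $\chi_t\le1/t$ and $B^*B\le g^2K/\mu$, one has $K_t\ge\mu_t\nabla^*\nabla$ with $\mu_t>0$. The tensor $A_t(i)$ is a bounded continuous function of $(\Lambda_i,a_i)$. Hence the mean spectral moments of $K_t$ converge to those of the same operator on $\mathbb Z^3$. Its integrated density of states $\mathcal N_t$ obeys

$$\lim_{\lambda\to0}\mathcal N_t(\lambda)/\lambda^{3/2}=\beta_t .\tag{10}$$

This is classical homogenization (Kozlov 1979). A proof is included because $A_t(i)$ need not be positive.

Work in one pure state, with inner products given by expectations at the origin. The operator $G=\lambda(K_t+\lambda)^{-1}$ maps a plane wave of wave vector $k$ and polarization $p$ to the same wave with a stationary amplitude $\Psi$, which solves

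$$\Psi+\lambda^{-1}\nabla_k^*A_t\nabla_k\Psi=p .$$

Here $(\nabla_k)_\alpha=e^{ik_\alpha}\tau_\alpha-1$, and $\tau_\alpha$ is the lattice shift. The coercivity of $K_t$ extends to such fields by truncating them to large boxes. Applied to $p+\sqrt\lambda\,h$ with $k=\sqrt\lambda\,\xi$ and $\lambda\to0$, it gives $Q_t(\xi)\ge\mu_t|\xi|^2$. The central claim is that, in this same limit,

$$\Psi\to\bar p=(1+Q_t(\xi))^{-1}p\quad\text{in }L^2 .\tag{11}$$

Eliminating $y$ from equation (8) leaves a coercive problem for $\nabla h$. Let $\Phi$, in the closure of the gradients, be its solution for the strain $i\xi\otimes\bar p$. The stress $\sigma=A_t(i\xi\otimes\bar p+\Phi)$ is orthogonal to all gradients, and $\zeta=-i\sum_\alpha\xi_\alpha\sigma_\alpha$ has mean $Q_t(\xi)\bar p=p-\bar p$. Choose $h$ with $\|\nabla h-\Phi\|\le\varepsilon$. Write $\Psi=\bar p+\sqrt\lambda\,h+z$ and $[z]^2=\|z\|^2+\|\nabla_kz\|^2/\lambda$. Testing the equation for $\Psi$ with $z$ gives

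$$\min(1,\mu_t)[z]^2\le\big|(z,p-\bar p)-\lambda^{-1/2}(\nabla_kz,\sigma)\big|+(c\varepsilon+o(1))[z].$$

Because $(\nabla z,\sigma)=0$ and $\|\nabla z\|\le c\sqrt\lambda\,[z]$, the first term equals $|(z,\zeta-\mathbb E\zeta)|+o(1)[z]$. By ergodicity, $\zeta-\mathbb E\zeta$ is within $\varepsilon$ of the divergence of a stationary $L^2$ field, so this term is at most $(\varepsilon+o(1))[z]$. Thus $\limsup[z]\le c\varepsilon$, which proves equation (11).

The trace per site of $G^2$ is $(2\pi)^{-3}\int d^3k\sum_p\|\Psi\|^2$, summed over three orthonormal polarizations, and $\|\Psi\|\le1$. Equation (11) and dominated convergence evaluate the part $|k|\le\ell\sqrt\lambda$ for each fixed $\ell$. Let $\Pi$ project on the remaining wave vectors. Using Hilbert–Schmidt norms per site and $G\le\lambda(\mu_t\nabla^*\nabla+\lambda)^{-1}$,

$$\operatorname{tr}\Pi G^2\Pi\le\|G\|_{HS}\|\Pi G\Pi\|_{HS}\le c\lambda^{3/2}\ell^{-1/2}.$$

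Therefore $\int(s+\lambda)^{-2}d\mathcal N_t(s)$ has the same $\lambda^{-1/2}$ asymptotics as for a homogeneous continuum with acoustic tensor $Q_t$. By Karamata's Tauberian theorem for Stieltjes transforms (Bingham *et al.* 1987, §1.7), the counting functions are then asymptotically equal too. Finally, $\|G\|_{HS}^2\le c\lambda^{3/2}$ gives $\mathcal N_t\le c\lambda^{3/2}$ in every pure state, so the result can be averaged. This proves equation (10).

The $uu$ block of $H^{-1}$ is $K_0^{-1}\ge K_t^{-1}$. By interlacing, $\mathcal N\ge\mathcal N_t$ at continuity points. Since $\beta_t\uparrow\beta_0$ by monotone convergence,

$$\liminf_{\lambda\to0}\mathcal N(\lambda)/\lambda^{3/2}\ge\beta_0 .\tag{12}$$

Inserting $\beta_0\lambda^{3/2}$ in equation (7) gives $(4\pi^4/5)\beta_0T^3=C_{Debye}T^3$. Fatou's lemma now proves (a).

*Step 2: the distribution of local stiffness.* From now on the hypotheses of (b) are assumed. Change variables from $(D_1,D_2)$ to $(x,a)$ through the equilibrium conditions:

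$$D_{2i}=a_i/2-6x_i^2,\qquad D_{1i}=(Jx)_i-a_ix_i+8x_i^3 .$$

By the area formula, the joint density of $(x,a)$ given $\Lambda$ is proportional to $w\,\det M\prod_iP(D_{1i},D_{2i})$.

Let $\mathcal F_i$ denote the data $\Lambda$, $x$ and $(a_j)_{j\ne i}$. The stiffness $\kappa=1/(\chi_0)_{ii}$ differs from $a_i$ by a function of $\mathcal F_i$, and $\det M$ is $\kappa$ times a function of $\mathcal F_i$. Increasing $\kappa$ by $t$ at fixed $\mathcal F_i$ is exactly the stiffening in (ii). It adds $-tx_i$ to $D_{1i}$ and $t/2$ to $D_{2i}$.

Let $S$ be the event $|x_i|\le\sqrt\Delta/2$, which is determined by $\mathcal F_i$. On $S$, property (ii) and equation (5) show that the conditional density $\nu$ of $\kappa$ satisfies

$$\nu(\kappa+t)\ge\frac{\kappa+t}{\kappa}\,e^{-t/\Delta}\,\nu(\kappa)\qquad(t>0).$$

The integral of the left side over $t$ is at most 1, so that

$$\nu(\kappa)\le\kappa/\Delta^2 .\tag{13}$$

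Put $q=8/5$ and $b=2/\Delta$, so that $bI<1$. Under equation (13), the mean of $\kappa^{-q}$ is largest when the bound is attained on $[0,\sqrt2\Delta]$. Its value is then $\frac52\,2^{1/5}\Delta^{-q}<b^q$. By Jensen's inequality, for every $Z$ determined by $\mathcal F_i$,

$$\mathbb E\big[1_S|Z/\kappa|^s\big]\le b^s\,\mathbb E\big[1_S|Z|^s\big]\qquad(0<s\le q).\tag{14}$$

Off $S$, property (i) gives $1/a_i\le b$.

*Step 3: the collective response.* Let $\|f\|_s=(\mathbb E\,N^{-1}\sum_i|f_i|^s)^{1/s}$. Put $r=20/13$, so that $r>3/2$ and $1/r=1/q+1/40$. Let $f$ be any Hilbert-valued field that depends only on $\Lambda$ and has $|f_i|\le1$. Then, for $0\le t\le1$ and with $c$ independent of $f$ and $t$,

$$\|\chi_tf\|_q\le c,\qquad\|(\chi_0-\chi_t)f\|_r\le\delta:=c\,t^{1/50}.\tag{15}$$

To see this, write the $i$th column of $\chi_t$ as $\psi_t/\kappa_t$, with $\kappa_t=1/(\chi_t)_{ii}$. By block inversion, $\psi_t$ is determined by $\mathcal F_i$. Also $\kappa\le\kappa_t\le a_i+t$, the second inequality because $J\ge0$. The field $\varphi_t=\chi_tf$ obeys

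$$\varphi_t(i)=Z_t/\kappa_t,\quad Z_t=\sum_j\psi_t(j)f_j,\qquad(a_i+t)\varphi_t(i)=f_i+(J\varphi_t)_i .\tag{16}$$

Hence $|Z_t|\le|f_i+(J\varphi_t)_i|$, where $Z_t$ is determined by $\mathcal F_i$. Use equation (14) on $S$, and the last identity in equation (16) off $S$. This gives

$$\|\varphi_t\|_q\le b\|f+J\varphi_t\|_q\le b+bI\|\varphi_t\|_q .$$

For $t>0$ the norm is finite, and therefore at most $b/(1-bI)$. Fatou's lemma extends the bound to $t=0$. It follows also that $\|Z_t\|_q\le c$.

If the $f_j$ are chosen orthonormal, then $Z_0=\psi_0$ and $\varphi_0(i)=\chi_0e_i$. Since $(\chi_0^q)_{ii}\le|\chi_0e_i|^q$ by Jensen's inequality,

$$\mathbb E|\psi_0|^q\le c,\qquad\mathbb E\,N^{-1}\operatorname{tr}\chi_0^q\le c .\tag{17}$$

For the second bound in equation (15), put $\gamma=1-\kappa/\kappa_t\in[0,1]$. Then $\gamma=t\kappa(\chi_0\chi_t)_{ii}\le t|\psi_0|^2/\kappa$. Equations (14) and (17) give

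$$\|1_S\gamma\|_{40}^{40}\le\mathbb E[1_S\gamma^{q/2}]\le c\,t^{4/5}.$$

The difference $\eta=\varphi_0-\varphi_t$ solves $M\eta=t\varphi_t$, so that

$$\kappa|\eta_i|\le a_i|\eta_i|\le h_i:=|(J\eta)_i|+t|\varphi_t(i)| .$$

Moreover $\kappa\eta_i=(Z_0-Z_t)+\gamma Z_t$, whence $|Z_0-Z_t|\le h_i+\gamma|Z_t|$. Apply equation (14) to $Z_0-Z_t$ on $S$, and use $1/a_i\le b$ off $S$. With Hölder's inequality and equation (14) once more,

$$\begin{aligned}\|\eta\|_r&\le b\|h\|_r+b\|1_S\gamma Z_t\|_r+\|1_S\gamma Z_t/\kappa\|_r\\&\le bI\|\eta\|_r+ct+2b\|1_S\gamma\|_{40}\|Z_t\|_q .\end{aligned}$$

As $\|\eta\|_r$ is finite and $bI<1$, equation (15) follows.

*Step 4: counting the lost modes.* Let $n(s;X)$ be the number per site of eigenvalues of $X$ above $s$. Put $R=\nabla K^{-1}$ and $X=\Lambda^*(\chi_0-\chi_t)\Lambda\ge0$, with $0<t\le1$. By equation (9), $K_0^{-1}=K_t^{-1}+R^*XR$. It will be shown that

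$$\mathbb E\,n(s;R^*XR)\le c\,(\delta/s)^{3/2}\qquad(\delta\le s\le\delta L^2),\tag{18}$$

with $c$ independent of $t$.

Let $\Pi_j$ average over the dyadic cubes of side $2^j$. Its range has the orthonormal basis $e_{\mathcal B\alpha}$, the normalized indicator of a cube $\mathcal B$ times one of the nine unit tensors. Define a Hilbert-valued tensor field $F$ whose component $\alpha$ on $\mathcal B$ is $\hat e_{\mathcal B\alpha}$, these being orthonormal vectors of an auxiliary space. Since $|(\Lambda F)_i|\le g$, equation (15) gives $\|XF\|_r\le g^2\delta$.

The average over $\mathcal B$ of the component $\alpha$ of $XF$ has coordinates $(e_{\mathcal B\alpha},Xe_{\mathcal B'\alpha'})$. Its length is therefore $|\Pi_jXe_{\mathcal B\alpha}|$. As $1\le r\le2$, two applications of Jensen's inequality give

$$\operatorname{tr}(\Pi_jX\Pi_j)^r\le\sum_{\mathcal B,\alpha}|\Pi_jXe_{\mathcal B\alpha}|^r\le9\cdot8^{-j}\sum_i|(XF)_i|^r .$$

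In the norm $|||Y|||=(\mathbb E\,N^{-1}\operatorname{tr}|Y|^{2r})^{1/2r}$, this means $|||X^{1/2}\Pi_j|||\le c\,\delta^{1/2}\,2^{-3j/2r}$.

Now decompose

$$X^{1/2}R=\sum_{j<m}X^{1/2}\Pi_j(1-\Pi_{j+1})R+X^{1/2}\Pi_mR .$$

Fourier transformation gives $\|\nabla R\|\le1/\mu$, so Poincaré's inequality on cubes yields $\|(1-\Pi_{j+1})R\|\le c\,2^j$. Because $r>3/2$, the sum is dominated by its largest scale, and its $|||\cdot|||$ norm is at most $c\,\delta^{1/2}2^{m(1-3/2r)}$. The last term has rank at most $9\cdot8^{-m}N$. Markov's inequality for the singular values then gives

$$\mathbb E\,n(s;R^*XR)\le9\cdot8^{-m}+c\,(\delta/s)^r\,2^{m(2r-3)} .$$

Choosing $4^m\le s/\delta<4^{m+1}$ proves equation (18).

*Step 5: the upper bound.* The diagonal blocks of the positive matrix $H^{-1}$ are $K_0^{-1}$ and $\chi_0$. For $0<\theta\le1$, therefore,

$$H^{-1}\le(1+\theta)K_0^{-1}\oplus(1+\theta^{-1})\chi_0 .$$

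Put $s=1/[(1+\theta)\lambda]$. Weyl's inequality gives

$$n(1/\lambda;H^{-1})\le n\Big(\frac{s}{1+\theta};K_t^{-1}\Big)+n\Big(\frac{\theta s}{1+\theta};R^*XR\Big)+n(\theta s;\chi_0).$$

By equation (17), the mean of the last term is at most $c(\lambda/\theta)^{8/5}=o(\lambda^{3/2})$. Let $L\to\infty$ and then $\lambda\to0$. Equations (10) and (18) give

$$\limsup_{\lambda\to0}\mathcal N(\lambda)/\lambda^{3/2}\le(1+\theta)^3\beta_t+c\,(\delta/\theta)^{3/2}.\tag{19}$$

Together with equation (12), this shows that $\beta_0$ is finite. Letting $t\to0$ and then $\theta\to0$ gives $\mathcal N(\lambda)/\lambda^{3/2}\to\beta_0$. Dominated convergence in equation (7) yields the limit in (b).

Suppose that $Q_0(\xi_0)p=0$ for unit vectors $\xi_0$ and $p$. Since $p\cdot Q_0(\xi)p$ is a nonnegative quadratic form in $\xi$, the lowest velocity would be $O(|\xi-\xi_0|)$. The angular integral of $v^{-3}$ would then diverge. As $\beta_0$ is finite, this has probability zero, and (b) is proved.

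It remains to check that the static moduli of equation (8) give the velocities that an acoustic experiment measures. The $uu$ block of $(H+\lambda)^{-1}$ is $(K_\lambda+\lambda)^{-1}$. With $J_\lambda=B(K+\lambda)^{-1}B^*$, block inversion gives

$$(K_t+\lambda)^{-1}=(K+\lambda)^{-1}+(K+\lambda)^{-1}B^*(a+t-J_\lambda)^{-1}B(K+\lambda)^{-1}.$$

Step 3 applies unchanged to $J_\lambda$. Indeed, $0\le J_\lambda\le J$, so the new stiffness lies between $\kappa$ and $a_i$, and equation (6) bounds the norm of $J_\lambda$.

Acting on a plane wave of unit amplitude, $B(K+\lambda)^{-1}$ produces a field bounded by $c/|k|$. For $\lambda\le t$, equation (15) therefore shows that the mean plane-wave expectations of $(H+\lambda)^{-1}$ and $(K_t+\lambda)^{-1}$ differ by at most $c\delta/|k|^2$. Take $\lambda=s|k|^2$ with $s>0$, and let $L\to\infty$, then $k\to0$ along a unit vector $\xi$, and finally $t\to0$. By equation (11), the Stieltjes transform of the mean spectrum of $H/|k|^2$ tends to the mean of $p\cdot(s+Q_0(\xi))^{-1}p$. This is the transform of point masses at the $v_j^2$, which proves (c).

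One should also check that the equality is not automatic. Take $g=0$ and $D_2\equiv0$, and let $D_1$ have a continuous density $P_1$ with $P_1(0)>0$. Then $a_i=12|D_{1i}/4|^{2/3}$, so that $a_i<\lambda$ has probability asymptotic to $P_1(0)\lambda^{3/2}/(3\sqrt3)$. The sound velocities are those of the host, yet

$$\lim_{T\to0}\frac{C_{vib}}{T^3}=C_{Debye}+\frac{4\pi^4}{15\sqrt3}P_1(0).$$

The two Debye temperatures thus really differ for this glass. Random asymmetries alone are not enough, and a condition such as equation (5), which also spreads the restoring forces, cannot simply be dropped.

Some limits of the result should be stated. It concerns harmonic vibrations about the minimum, so the tunnelling term must be subtracted, as it is in the fits. The remainder is shown only to be $o(T^3)$, and the $T^5$ term is not derived. The condition $\Delta>2I$ is sufficient, but it has been neither optimized nor evaluated for any material. When it fails, only inequality (a) is proved. Uniqueness of the pure state is not asserted.

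In conclusion, the agreement between *calorimetric* and *elastic* Debye temperatures, which Ramos (2004) obtained from fits assuming independent modes, is an exact property of the vibrations of the interacting three-dimensional SPM when $\Delta>2I$. The soft modes do contribute at order $T^3$, but their whole contribution is accounted for by the lowering of the measured sound velocities. No non-Debye $\omega^2$ spectrum survives at low frequency. At any coupling, moreover, the model forbids a calorimetric coefficient below the elastic one. This supports his attribution of the ratio 0.75 in annealed $\mathrm{B_2O_3}$ to uncertainty in the data.
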